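# Arithmetic quotients of Bruhat–Tits buildings are disjoint unions of flat orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas-Carmona, Bravo and Saavedra showed that the split part of the complex classifying maximal matrix orders over a curve consists of apartments modulo subgroups of $S_n$. We prove that the entire quotient is a disjoint union of embedded flat orbifolds. This holds for every reductive group over the function field, every finite set of places and every parahoric level. Over a finite field, finitely many families of flats suffice. For split groups we determine exactly where the split part meets the rest of the quotient, and we find the optimal size of the cusps.

## 1. Introduction

Let $X$ be a smooth projective geometrically connected curve of genus $g$ over a field $k$, with function field $K$ and adèle ring $\mathbb A$. A closed point $v$ has completion $K_v\supset\mathcal O_v$, uniformizer $\varpi_v$, residue field $k(v)$ and degree $d_v$. Let $S$ be a finite nonempty set of closed points, and put $R=\mathcal O_X(X\smallsetminus S)$.

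### 1.1. Previous results

Serre [Se] described the quotient of the tree by $\mathrm{GL}_2(R)$ when $|S|=1$. Soulé [So] showed that the quotient is a sector for simply connected split groups over $k[t]$. For general groups and finite $k$, reduction theory [H1, Sp] covers the quotient by a bounded neighbourhood of finitely many sectors [BKW, Prop. 13.6].

For split groups and $|S|=1$, Bravo and Loisel [BL] proved that sufficiently deep subsectors embed in the quotient without branching, and they counted these cusps. Hecke graphs deep in the cusps are studied in [KZ]. In rank one, [ABLL] treats $\mathrm{SU}_3$, and Wendt [We] describes the decomposable locus for $\mathrm{SL}_2$ and $\mathrm{PGL}_2$, for any $S$, over algebraically closed $k$.

Our starting point is the work of Arenas-Carmona, Bravo and Saavedra [ABS] on $\mathrm{PGL}_n$ with $S=\{P\}$. There the vertices of the quotient are the conjugacy classes of maximal $X$-orders in $M_n(K)$. They prove:

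- Each globally split apartment has image isomorphic to its quotient by a subgroup of $S_n$ (Thm. 3.4).
- For finite $k$ there are $|\mathrm{Pic}\,R|^{n-1}$ cusps, and their complement is a bounded neighbourhood of a lower-dimensional complex (Thms. 3.3 and 3.7).
- The cover by the $\mathrm{GL}_n$-quotient is unramified on the cusps (Thm. 3.5).

They expect analogues for split and quasi-split classical groups.

### 1.2. Setting

Let $G$ be a connected reductive $K$-group. **We assume that $k$ is perfect or that $G$ is split**, so that Bruhat–Tits theory applies. Let $\mathcal B_v$ be the reduced building of $G(K_v)$. For $y\in\mathcal B_v$, let $\mathcal G_y$ be the parahoric group scheme and $G_y=\mathcal G_y(\mathcal O_v)$.

A *level* consists of a point $o_v\in\mathcal B_v$ and a group $U_v$ with $G_{o_v}\subset U_v\subset\mathrm{Stab}(o_v)$, for each $v\notin S$. For almost all $v$, the point $o_v$ must be the hyperspecial point of a fixed reductive model of $G$ over a dense open subset of $X$. Put
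$$\Omega^S={\prod_{v\notin S}}'G(K_v)/U_v,\qquad \Omega=\prod_{v\in S}\mathcal B_v\times\Omega^S,\qquad q:\Omega\to\mathcal C=G(K)\backslash\Omega .$$
The set $\Omega^S$ is discrete, and $\Omega$ is a polysimplicial complex with the weak topology. Cells are open facets, chambers are cells of top dimension, and panels are cells of codimension one. A point $x\in\Omega$ has a component $x_v\in\mathcal B_v$ at *every* $v$: for $v\notin S$, the coset $hU_v$ gives the point $ho_v$.

The connected components of $\mathcal C$ are the quotients of $\prod_{v\in S}\mathcal B_v$ by the groups $\mathrm{Stab}_{G(K)}(\xi)$, $\xi\in\Omega^S$. For split $G$, the *standard level* is $U_v=G(\mathcal O_v)$. With this level and $S=\{P\}$, the group $\mathrm{PGL}_n$ gives the full C-complex of [ABS], and $\mathrm{GL}_n$ gives their S-complexes.

A *Levi subgroup* means a Levi factor $M$, defined over $K$, of a parabolic $K$-subgroup. Let $A_M$ be its maximal split central torus and $\mathrm{Norm}(M)$ its normalizer in $G(K)$. Put
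$$\Lambda_M=X_*(A_M)/X_*(A_G),\qquad \mathfrak a_M=\Lambda_M\otimes\mathbb R,\qquad W_M=\mathrm{Norm}(M)/M(K).$$
The finite group $W_M$ acts faithfully on $\mathfrak a_M$.

Let $\mathcal B_v(M)\subset\mathcal B_v$ be the union of the apartments of the maximal $K_v$-split tori of $M$. Then
$$\Omega_M=\{x\in\Omega: x_v\in\mathcal B_v(M)\text{ for all }v\}$$
is a subcomplex, on which $\mathfrak a_M^S$ acts by translations at the places of $S$. Say that $M$ is *minimal for $x$* if $x$ belongs to
$$\Omega_M^\circ=\Omega_M\smallsetminus\bigcup_{L\subsetneq M}\Omega_L,$$
where $L$ runs over Levi subgroups. For $\mathrm{GL}_n$, this corresponds to a decomposition of a parabolic vector bundle into indecomposable summands.

A *flat of type $M$* is an affine space $F=x+\mathfrak a_M^S$ with $x\in\Omega_M^\circ$. Let $H_F$ be the group of affine transformations of $F$ induced by its stabilizer in $\mathrm{Norm}(M)$. Put $\mathcal C_M=q(\Omega_M^\circ)$.

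When $G$ is split, we fix a Chevalley model over $k$ with maximal torus $T$, Weyl group $W$ and root homomorphisms $u_\alpha$. We identify each $\mathcal B_v(T)$ with $\mathfrak a_T$, taking the fixed point of $G(\mathcal O_v)$ as origin.

### 1.3. Results

**Theorem A (decomposition into flats).**

1. The images of the flats cover $\mathcal C$. Two such images are disjoint unless the flats, together with their types, are $G(K)$-conjugate. In particular $\mathcal C=\bigsqcup\mathcal C_M$, over the conjugacy classes of Levi subgroups.
2. For every flat $F$, the map $H_F\backslash F\to\mathcal C$ is a homeomorphism onto a closed subset.
3. If $F$ has type $M$, then $H_F$ is an extension of a subgroup of $W_M$ by a discrete group of translations of rank $\dim\mathfrak a_M\cdot\mathrm{rk}(R^\times/k^\times)$. So $H_F$ embeds in $W_M$ when $|S|=1$.
4. Let $G$ be split, with standard level. The flats of type $T$ are apartments, and their images correspond to the $W$-orbits in $X_*(T)\otimes\mathrm{Pic}\,R$. The image of $H_F$ in $W$ is the stabilizer of the class of $F$.

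**Theorem B (finiteness).** Let $k$ be finite, fix $P\in S$, and let $\Lambda_M$ act by translations at $P$. Then $\Omega_M^\circ$ has finitely many cells modulo $M(K)\times\Lambda_M$.

Consequently $\mathcal C$ is the union of the images of finitely many prisms $\sigma+\mathfrak a_M$, with $\sigma$ a cell of $\Omega_M^\circ$. The images of finitely many flats contain all vertices, and $\mathcal C_G$ has only finitely many cells.

Call a panel in $\Omega_M^\circ$ *branching* if some adjacent chamber of $\Omega$ does not map into $\mathcal C_M$. For split $G$, a root $\alpha$ and $x\in\Omega_T$, define
$$\mathcal L_\alpha(x)=\mathcal O_X\Big(\sum_v\lfloor\alpha(x_v)\rfloor\, v\Big).$$
This line bundle depends only on the cell of $x$. Call a line bundle $\mathcal L$ *$P$-full* if the $k$-linear map $H^0(X,\mathcal L)\to\mathcal L\otimes k(P)$ is surjective.

**Theorem C (the branch locus).**

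1. For $x\in\Omega_M^\circ$, the point $q(x)$ is interior to $\mathcal C_M$ in $\mathcal C$ if and only if $x$ lies in the closure of no branching panel.
2. Let $G$ be split and let $y$ lie in a panel of $\Omega_T$. Let $P\in S$ and $\pm\alpha$ be the unique place and pair of roots with $\alpha(y_P)\in\mathbb Z$. The panel is branching if and only if neither $\mathcal L_\alpha(y)$ nor $\mathcal L_{-\alpha}(y)$ is $P$-full.
3. If $G$ is split and $|S|=1$, the closed branching panels in a flat of type $T$ form a finite union of whole walls.

Fix a minimal parabolic subgroup $M_0N_0$, with simple relative roots $\Delta$. Write $\Omega_0=\Omega_{M_0}$, and let $\Omega_0^S$ be its projection to $\Omega^S$. In §6 we construct a canonical map $\deg:\Omega_0\to\mathfrak a_{M_0}$. For split $G$ it is $\deg x=\sum_vd_vx_v$. For $c\ge0$ put
$$\Omega_0(c)=\{x\in\Omega_0:\alpha(\deg x)>c\text{ for all }\alpha\in\Delta\}.$$
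Call $c$ *admissible* if $M_0(K)\backslash\Omega_0(c)\to\mathcal C$ is an open embedding. In that case the connected components of the image are the *cusps*. For split $G$ and $|S|=1$, they are open sectors by Theorem A(3).

**Theorem D (cusps).**

1. If $k$ is finite, every large $c$ is admissible. The cusps correspond to the finite set $M_0(K)\backslash\Omega_0^S$.
2. Let $G$ be split and $k$ arbitrary. Let $\Sigma$ consist of $S$ and the places where $o_v$ is not special. Then
$$c_0=\max\Big(0,\ 2g-2+\sum_{v\in\Sigma}d_v\Big)$$
is admissible. If $G\neq1$ is adjoint and the level is standard, no smaller $c\geq 0$ is admissible.
3. Let $k$ be finite and $G$ split semisimple of rank $r$, with standard level. There are $|\mathrm{Pic}\,R|^r$ cusps, equally distributed among the $|\pi_1(G)\otimes\mathrm{Pic}\,R|$ components of $\mathcal C$.
4. Let $k$ be finite and $G$ quasi-split, either simply connected or adjoint, with all $o_v$ special. There are $\prod_{\alpha\in\Delta}|\mathrm{Pic}\,R_\alpha|$ cusps. Here $R_\alpha$ is the integral closure of $R$ in the field of definition $K_\alpha$ of an absolute simple root restricting to $\alpha$.

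### 1.4. What is new

Theorem 3.4 of [ABS] is the case $G=\mathrm{PGL}_n$, $|S|=1$, standard level and $M=T$ of these results. We remove all four restrictions. Removing the last one gives a description of the non-split part, so Theorem A goes beyond [ABS] even for $\mathrm{PGL}_n$.

Theorem B replaces a bounded neighbourhood by an exact finite union of prisms. Theorem C replaces the non-branching of deep subsectors [BL, ABS] by a necessary and sufficient condition at every point. To my knowledge, Theorems A–C and the optimality in D(2) are new in the stated form, apart from the special cases cited here.

The counts in Theorem D are class number computations of a familiar kind, known from [BL, ABLL, ABS] in special cases. Together with Theorem A and Corollary 5, they supply the analogues expected in [ABS]. We do not compute the attaching maps of the non-split strata.

Three ideas come from earlier work:

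- Maximal tori of automorphism groups give a Krull–Schmidt theorem for principal bundles. This is due to Balaji, Biswas and Nagaraj [BBN]. See [JY] for the count of absolutely indecomposable bundles under groups defined over a finite field.
- The argument in §4 follows Harder's proof that cusp forms have compact support [H2].
- Folding chambers by root groups goes back to [So] and is used in [BL].

## 2. Preliminaries

We use the following standard facts of Bruhat–Tits theory; see [BT1, §7.6], [BT2, §§4–5] and [KP]. Let $X_M$ be the group of $K$-characters of $M$ trivial on the centre of $G$. It is a lattice in the dual of $\mathfrak a_M$.

**(L1)** The set $\mathcal B_v(M)$ is the extended building of $M/Z(G)$ over $K_v$. Translations by $\mathfrak a_M$ preserve each of its apartments and commute with $M(K_v)$. For $\lambda\in X_*(A_M)$, the element $\lambda(\varpi_v^{-1})$ acts as translation by $\lambda$. There is a map $p_v:\mathcal B_v(M)\to\mathfrak a_M$, affine on apartments, such that
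$$p_v(y+t)=p_v(y)+t,\qquad\langle\chi,p_v(my)-p_v(y)\rangle=-\mathrm{val}_v\,\chi(m)$$
for $t\in\mathfrak a_M$, $\chi\in X_M$ and $m\in M(K_v)$. It is unique up to an additive constant.

**(L2)** If $MN$ is a parabolic subgroup with unipotent radical $N$, each $N(K_v)$-orbit in $\mathcal B_v$ meets $\mathcal B_v(M)$ in exactly one point. An element of $N(K_v)$ that fixes $y$ lies in $G_y$. If $y$ is special, then $G(K_v)=N(K_v)M(K_v)G_y$.

**(L3)** Let $y$ lie in the apartment of a maximal $K_v$-split torus $A$. Then $A$ extends to a closed split torus of $\mathcal G_y$, whose special fibre is a maximal split torus of the special fibre of $\mathcal G_y$. If $x$ is in the closure of the cell of $y$, then $G_y\subset G_x$.

We also use two facts about algebraic groups.

**(G1)** In an affine group scheme $\mathbf H$ of finite type over a field $\kappa$, all maximal split tori are conjugate under $\mathbf H^\circ(\kappa)$. This is [CGP, Thm. C.2.3], applied to the identity component of the largest smooth subgroup [CGP, Lemma C.4.1].

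**(G2)** The fixed scheme of a split torus acting on a smooth affine scheme over a ring is smooth [CGP, Prop. A.8.10].

**Lemma 1.** Let $D\subset G_{K_v}$ be a split torus, with split $\mathcal O_v$-model $\mathcal D$. The inclusion extends to a homomorphism $\mathcal D\to\mathcal G_y$ if and only if $y\in\mathcal B_v(Z_G(D))$.

*Proof.* Every maximal split torus of $Z_G(D)$ contains $D$, so (L3) gives sufficiency.

Conversely, let $f:\mathcal D\to\mathcal G_y$ be an extension. Choose an apartment containing $y$, with torus $A$ and model $\mathcal A\subset\mathcal G_y$. By (G1), some $\bar h\in\mathcal G_y(k(v))$ conjugates the special fibre of $f$ into that of $\mathcal A$. The resulting homomorphism of split tori lifts to $f':\mathcal D\to\mathcal A$.

Let $\mathcal D$ act on the scheme $\mathcal G_y$ by $t\cdot h=f'(t)hf(t)^{-1}$. The fixed scheme contains $\bar h$ and is smooth by (G2). By Hensel's lemma it has a point $h\in G_y$. Then $D\subset h^{-1}Ah$, and the apartment of $h^{-1}Ah$ contains $h^{-1}y=y$. ∎

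The inclusion $A_M\subset G$ extends over a dense open subset of $X$. So Lemma 1 gives $o_v\in\mathcal B_v(M)$ for almost all $v$. Also, $\prod_vG_{x_v}$ fixes $x\in\Omega$, by the definition of a level. With (L2), this gives:

**(R)** Each $N(\mathbb A)$-orbit in $\Omega$ meets $\Omega_M$ in exactly one point.

The resulting retraction $\rho:\Omega\to\Omega_M$ is $M(\mathbb A)$-equivariant. It is continuous, because on each closed cell it agrees with an element of $N(\mathbb A)$.

## 3. Proof of Theorem A

Let $x\in\Omega$. Almost all the group schemes $\mathcal G_{x_v}$ come from the fixed reductive model. They therefore glue to a smooth affine $X$-group scheme $\mathcal G_x$ with generic fibre $G$ [BLR, §6.2, Prop. D.4].

Let $\mathbf E_x$ be the $k$-group functor $Y\mapsto\mathcal G_x(X\times Y)$. It is affine of finite type. Indeed, a closed embedding of $\mathcal G_x$ in a vector bundle $\mathcal V$ identifies it with a closed subscheme of the affine space $H^0(X,\mathcal V)$. The group
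$$\mathbf E_x(k)=G(K)\cap\prod_vG_{x_v}$$
fixes $x$.

**Proposition 2 (Krull–Schmidt).** Any two Levi subgroups minimal for $x$ are conjugate under $\mathbf E_x^\circ(k)$.

*Proof.* Let $\mathbf D$ be a split $k$-torus. A homomorphism $\mathbf D\to\mathbf E_x$ is the same as a homomorphism $\mathbf D\times X\to\mathcal G_x$. This in turn is the same as a homomorphism $\mathbf D_K\to G$ that extends over every $\mathcal O_v$.

Every subgroup scheme of $\mathbf D_K$ comes from a subgroup scheme $\mathbf D'$ of $\mathbf D$. Since $\mathbf D'\times X$ is flat over $X$, it maps trivially to $\mathcal G_x$ if and only if its generic fibre does. Hence $\mathbf D\to\mathbf E_x$ is an embedding if and only if $\mathbf D_K\to G$ is.

By Lemma 1, the split subtori of $\mathbf E_x$ therefore correspond bijectively to the split $K$-tori $D\subset G$ with $x\in\Omega_{Z_G(D)}$. This bijection preserves inclusions and commutes with conjugation by $\mathbf E_x(k)$.

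Let $M=Z_G(A_M)$ be minimal for $x$. If $D\supset A_M$ is such a torus, then $Z_G(D)\subset M$. Minimality forces equality, so $D=A_M$. Thus $A_M$ corresponds to a maximal split torus of $\mathbf E_x$. Now apply (G1) and take centralizers. ∎

*Proof of A(1).* Since $\Omega_G=\Omega$, every point has a minimal Levi subgroup. By (L1), translations by $\mathfrak a_M^S$ preserve $\Omega_L$ for each $L\subset M$. So $\Omega_M^\circ$ is a disjoint union of flats of type $M$.

Let $F,F'$ be flats of types $M,M'$. Suppose $\gamma x=x'$ with $x\in F$, $x'\in F'$ and $\gamma\in G(K)$. Both $\gamma M\gamma^{-1}$ and $M'$ are minimal for $x'$. By Proposition 2, we may multiply $\gamma$ on the left by an element fixing $x'$ so that
$$\gamma x=x',\qquad\gamma M\gamma^{-1}=M'.\tag{1}$$
Then $\gamma F=x'+\mathfrak a_{M'}^S=F'$.

*Proof of A(2).* Taking $(F',M')=(F,M)$ in (1) shows that the continuous map $H_F\backslash F\to\mathcal C$ is injective.

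To see that it is closed, let $Z\subset F$ be closed and $H_F$-stable. Injectivity gives $G(K)Z\cap F=Z$. We show that $G(K)Z$ meets each closed cell $\bar\tau$ in a closed set. This intersection is the union of the compact sets
$$\gamma(Z\cap\bar\sigma)=\gamma(F\cap\bar\sigma)\cap G(K)Z,$$
where $\sigma$ runs over the cells meeting $F$, and $\gamma\in G(K)$ satisfies $\gamma\bar\sigma\subset\bar\tau$.

The flat $F$ lies in an apartment, and $\Lambda_M^S$ acts cocompactly on $F$ by cellular automorphisms of that apartment. So there are only finitely many pairs $(\bar\sigma,F\cap\bar\sigma)$ up to affine isomorphism. Each $\bar\sigma$ has finitely many affine isomorphisms onto faces of $\bar\tau$. Hence only finitely many sets $\gamma(F\cap\bar\sigma)$ occur. By the displayed equality, the union is finite.

*Proof of A(3).* The linear part of $\gamma\in\mathrm{Norm}(M)$ is its image in $W_M$, acting diagonally on $\mathfrak a_M^S$. So the translations in $H_F$ come from elements $m\in M(K)$ with $mx=x+(t_v)_{v\in S}$, where $x\in F$.

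For $\chi\in X_M$, (L1) shows that $\chi(m)$ lies in $R^\times$ and has valuation $-\langle\chi,t_v\rangle$ at $v\in S$. The translation group is therefore discrete, and embeds in $\mathrm{Hom}(X_M,R^\times/k^\times)$.

Conversely, let $\lambda\in X_*(A_M)$ and $u\in R^\times$. By Lemma 1, $\lambda(u)\in G_{x_v}$ for all $v\notin S$, so $\lambda(u)$ preserves $F$. These elements generate a subgroup of finite index in $\mathrm{Hom}(X_M,R^\times/k^\times)$.

*Proof of A(4).* By (L2) and (R), the group $T(\mathbb A)$ is transitive on $\Omega_0^S$. Hence $\Omega_0^S=X_*(T)\otimes\mathrm{Div}\,R$, and this set indexes the flats of type $T$. The group $\mathrm{Norm}(T)$ is generated by $T(K)$ and representatives of $W$ in $G(k)$. The former adds principal divisors, and the latter act through $W$ on $X_*(T)$. The claim follows from A(1). ∎

## 4. Proof of Theorem B

In this section $k$ is finite. We may assume that $M\supset M_0$ is a standard Levi subgroup, with simple roots $\Delta_M\subset\Delta$ and standard parabolic $MN$. For $\lambda\in X_*(A_{M_0})$, put $a_\lambda=\lambda(\varpi_P^{-1})$, an adèle with component $1$ away from $P$. Call $\lambda$ *dominant* if $\alpha(\lambda)\ge0$ for all $\alpha\in\Delta_M$.

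Reduction theory [H1, Sp] gives a compact set $C\subset M(\mathbb A)$ with
$$M(\mathbb A)=M(K)\,\{a_\lambda:\lambda\text{ dominant}\}\,C.\tag{2}$$
This is the usual covering by a Siegel set. To put it in this form, use that $\mathbb A^\times/K^\times\varpi_P^{\mathbb Z}$ is compact, and that the conjugates $a_\lambda^{-1}\omega a_\lambda$ of a compact subset $\omega$ of the adelic minimal parabolic of $M$ stay bounded.

**Lemma 3.** Let $LN'$ be a standard parabolic subgroup of $M$, and let $J\subset N'(\mathbb A)$ be an open subgroup. There is a constant $b$ such that
$$N'(\mathbb A)=N'(K)\,a_\lambda Ja_\lambda^{-1}$$
for every dominant $\lambda$ with $\alpha(\lambda)\ge b$ for all $\alpha\in\Delta_M\smallsetminus\Delta_L$.

*Proof.* Shrink $J$ to a product $J_P\times J^P$. The group $N'$ is split unipotent. Hence $N'(K)\backslash N'(\mathbb A)$ is compact, and strong approximation gives $N'(\mathbb A)=N'(K)\,(N'(K_P)\times J^P)$. By compactness, we may replace $N'(K_P)$ here by a compact subset $C_P$.

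Every root occurring in $N'$ is positive and involves a root of $\Delta_M\smallsetminus\Delta_L$. So $a_\lambda^{-1}C_Pa_\lambda\subset J_P$ when $b$ is large. ∎

*Proof of Theorem B.* The group $G(\mathbb A)$ has finitely many orbits on the cells of $\Omega$, with open stabilizers. Since $(MN)(\mathbb A)\backslash G(\mathbb A)$ is compact, $(MN)(\mathbb A)$ also has finitely many orbits. Applying $\rho$, we see that $M(\mathbb A)$ has finitely many orbits on the cells of $\Omega_M$.

By (2), there is thus a finite set $Y$ of cells such that every cell of $\Omega_M$ is $M(K)$-equivalent to some $a_\lambda\sigma$, with $\sigma\in Y$ and $\lambda$ dominant.

Fix $\sigma\in Y$ and $\alpha\in\Delta_M$. Let $LN'$ be the standard parabolic of $M$ with $\Delta_L=\Delta_M\smallsetminus\{\alpha\}$. By (R) for the parabolic $LN'N$ of $G$, we can write
$$\sigma=n_1n\sigma',\qquad n_1\in N(\mathbb A),\quad n\in N'(\mathbb A),\quad\sigma'\subset\Omega_L.$$
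Both $\sigma$ and $n\sigma'$ lie in $\Omega_M$, so uniqueness in (R) gives $\sigma=n\sigma'$.

Apply Lemma 3 to the pointwise stabilizer $J$ of $\sigma'$ in $N'(\mathbb A)$. If $\alpha(\lambda)\ge b$, then $a_\lambda na_\lambda^{-1}=\gamma a_\lambda ja_\lambda^{-1}$ with $\gamma\in N'(K)$ and $j\in J$. Hence
$$a_\lambda\sigma=\gamma a_\lambda\sigma'\subset\gamma\Omega_L=\Omega_{\gamma L\gamma^{-1}}.$$
Since $\gamma L\gamma^{-1}\subsetneq M$, this cell is not in $\Omega_M^\circ$.

Choose one $b$ for all $\sigma$ and $\alpha$. Then $a_\lambda\sigma\subset\Omega_M^\circ$ forces $0\le\alpha(\lambda)<b$ for every $\alpha\in\Delta_M$. This leaves finitely many $\lambda$ modulo $X_*(A_M)$, which proves the first assertion. The others follow because there are finitely many conjugacy classes of Levi subgroups, and $\Lambda_G=0$. ∎

The restriction to parahoric level matters. For Eichler orders in $M_2(K)$, there are finitely many non-split classes if and only if the level is multiplicity free [AB, Thm. 1.2]. Theorem B extends the "if" direction to all reductive groups.

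## 5. Proof of Theorem C

Each $\Omega_L$ is a subcomplex. So if $x\in\Omega_M^\circ$, every cell of $\Omega_M$ whose closure contains $x$ lies in $\Omega_M^\circ$. Also, $q^{-1}(\mathcal C_M)$ is a union of cells.

**Lemma 4.** Let $y$ lie in a panel of $\Omega_M^\circ$. An adjacent chamber $\tau$ maps into $\mathcal C_M$ if and only if $e\tau\subset\Omega_M$ for some $e\in\mathbf E_y^\circ(k)$.

*Proof.* Sufficiency follows from the preceding remark. Conversely, suppose $\tau\subset\Omega_{M'}$ with $M'$ conjugate to $M$. Then $y\in\Omega_{M'}$, so $M'$ contains a Levi subgroup minimal for $y$. By Proposition 2, that subgroup is $e^{-1}Me$ for some $e\in\mathbf E_y^\circ(k)$. Comparing dimensions gives $M'=e^{-1}Me$. ∎

*Proof of C(1).* If $x$ lies in the closure of a branching panel, it lies in the closure of a chamber mapping outside $\mathcal C_M$. So $q(x)$ is not interior.

Suppose there is no such panel. The chambers whose closures contain $x$ form a gallery-connected set, stable under $\mathbf E_x(k)$. Let $\tau$ be one of them. Within this set, choose a gallery $\tau_0,\dots,\tau_m$ with $\tau_0\subset\Omega_M$, with $\tau_m\in\mathbf E_x(k)\tau$, and with $m$ minimal.

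Suppose $m>0$, and let $y$ lie in the common panel of $\tau_0$ and $\tau_1$. This panel lies in $\Omega_M^\circ$ and is not branching. Lemma 4 gives $e\in\mathbf E_y(k)\subset\mathbf E_x(k)$ with $e\tau_1\subset\Omega_M$. The gallery $e\tau_1,\dots,e\tau_m$ then contradicts minimality.

So $m=0$, and the open star of $x$ lies in $\mathbf E_x(k)\,\Omega_M^\circ$. Since $q$ is open, $q(x)$ is interior.

*Proof of C(2).* Write $\mathcal L_\beta=\mathcal L_\beta(y)$. We use the explicit structure of split parahoric group schemes [BT2, §4.6]. We have $u_\beta(f)\in G_{y_v}$ if and only if $\mathrm{val}_v(f)+\beta(y_v)\ge0$. The root subgroups of $\mathcal G_y$ are the line bundles $\mathcal L_\beta$, and
$$\mathrm{Lie}\,\mathbf E_y=H^0(X,\mathrm{Lie}\,\mathcal G_y)=\mathrm{Lie}\,T\oplus\bigoplus_\beta H^0(X,\mathcal L_\beta).$$
Consider the smooth connected subgroup of $\mathbf E_y$ generated by the $k$-torus $T$ and the vector groups $H^0(X,\mathcal L_\beta)$. Its Lie algebra is all of $\mathrm{Lie}\,\mathbf E_y$, so it equals $\mathbf E_y^\circ$.

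The reductive quotient of the fibre of $\mathcal G_y$ at $P$ has roots $\pm\alpha$. The chambers adjacent to the panel form $\mathbb P^1(k(P))$, and those in $\Omega_T$ are $0$ and $\infty$. The action on these chambers comes from a homomorphism
$$\theta:\mathbf E_y\to\mathrm{Res}_{k(P)/k}\mathrm{PGL}_2 .$$
It kills the root groups for $\beta\neq\pm\alpha$, and sends $T$ into the constant diagonal torus $\mathbb G_{m,k}$. It sends $H^0(X,\mathcal L_{\pm\alpha})$ onto the upper, respectively lower, unipotent matrices with entry in
$$V_\pm=\mathrm{im}\big(H^0(X,\mathcal L_{\pm\alpha})\to\mathcal L_{\pm\alpha}\otimes k(P)\cong k(P)\big).$$
Here we may use any pair of mutually dual trivializations of the two fibres.

By Lemma 4, the panel is non-branching exactly when $\mathbf E_y^\circ(k)\cdot\{0,\infty\}=\mathbb P^1(k(P))$. This holds if $V_+$ or $V_-$ equals $k(P)$. Suppose that both are proper subspaces. There are two cases.

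- *One of the bundles has no nonzero section*, say $\mathcal L_{-\alpha}$. Then $\theta$ maps $\mathbf E_y^\circ$ into the closed $k$-subgroup $\mathbb G_{m,k}\ltimes V_+$. The orbits of $0$ and $\infty$ lie in $V_+\cup\{\infty\}$, so the panel is branching.

- *Both bundles have nonzero sections* $f_\pm$. Since $\mathcal L_\alpha\otimes\mathcal L_{-\alpha}\subset\mathcal O_X$, the product $f_+f_-$ is a nonzero constant, which we scale to $1$. So $f_\pm$ trivialize the two bundles. In these trivializations $V_\pm=k$, and $\theta$ maps $\mathbf E_y^\circ$ into $\mathrm{PGL}_{2,k}$. The two orbits lie in $\mathbb P^1(k)$. As $k=V_+\neq k(P)$, the panel is branching.

*Proof of C(3).* Let $S=\{P\}$. In a given flat, the bundles $\mathcal L_{\pm\alpha}$ are constant along each wall $\alpha(x_P)=m$. So either all panels of that wall branch or none does.

A line bundle $\mathcal L$ of degree greater than $2g-2+d_P$ is $P$-full, since $H^1(X,\mathcal L(-P))=0$. Hence only finitely many $m$ give branching walls. ∎

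## 6. Proof of Theorem D

### The degree map

Take the maps $p_v$ of (L1) for $M_0$, normalized by $p_v(o_v)=0$ for almost all $v$. Put $\deg x=\sum_vd_v\,p_v(x_v)$. By the product formula, $\deg$ is $M_0(K)$-invariant.

Let $\gamma\in\mathrm{Norm}(M_0)$ have image $w\in W_{M_0}$. By uniqueness in (L1), the difference $p_v(\gamma y)-w\,p_v(y)$ is constant in $y$. It vanishes for almost all $v$. So $\deg$ is equivariant for an affine action of the finite group $W_{M_0}$ on $\mathfrak a_{M_0}$.

This action has a unique fixed point, which we subtract from $\deg$. Then $\deg(\gamma x)=w\deg x$. For split $G$, the map $\sum_v d_vx_v$ already has this property.

### A criterion for admissibility

For every $c\ge0$, the map $M_0(K)\backslash\Omega_0(c)\to\mathcal C$ is injective. Indeed, by (1), two points with the same image differ by some $\gamma\in\mathrm{Norm}(M_0)$. Both degrees lie in the open dominant chamber, so $\gamma$ has trivial image in $W_{M_0}$.

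Write $N_0(\mathbb A)_y$ for the stabilizer of $y$. We claim that $c$ is admissible if
$$N_0(\mathbb A)=N_0(K)\,N_0(\mathbb A)_y\quad\text{for all }y\in\Omega_0(c).\tag{3}$$
Let $O\subset\Omega_0(c)$ be open. By (3), $N_0(K)O=N_0(\mathbb A)O=\rho^{-1}(O)$, which is open in $\Omega$. So $q(O)$ is open, proving the claim.

The fibres of $\Omega_0(c)\to\Omega_0^S$ are nonempty and convex, by (L1). So the cusps correspond to $M_0(K)\backslash\Omega_0^S$.

### The four assertions

*Proof of D(1).* Apply Theorem B to $M_0$. Every $y\in\Omega_0$ has the form $ma_\lambda y'$, with $m\in M_0(K)$ and $y'$ in a fixed finite union of cells. In particular $M_0(K)\backslash\Omega_0^S$ is finite.

We have $\deg y=d_P\lambda+\deg y'$, and $\deg y'$ is bounded. So for $y\in\Omega_0(c)$ with $c$ large, all the numbers $\alpha(\lambda)$, $\alpha\in\Delta$, are large. By (L2), only finitely many groups $J=N_0(\mathbb A)_{y'}$ occur. Apply Lemma 3 to each of them, with $M=G$ and $L=M_0$, and conjugate by $m$. This gives (3).

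*Proof of D(2).* Let $y\in\Omega_0(c_0)$ and let $\beta$ be a positive root. Since $c_0\geq 0$, we have $\beta(\deg y)>c_0$. Also $\beta(y_v)\in\mathbb Z$ for $v\notin\Sigma$. Hence
$$\deg\mathcal L_\beta(y)>\beta(\deg y)-\sum_{v\in\Sigma}d_v>2g-2.$$
So $H^1(X,\mathcal L_\beta(y))=0$. In adelic terms, every element of $u_\beta(\mathbb A)$ is an element of $u_\beta(K)$ times an element of $u_\beta(\mathbb A)$ fixing $y$.

Let $N^i$ be the normal subgroup of $N_0$ generated by the root groups of height at least $i$. The quotient $N^i/N^{i+1}$ is the direct product of the root groups of height $i$. Therefore
$$N^i(\mathbb A)=N^i(K)\,N^{i+1}(\mathbb A)\,N^i(\mathbb A)_y,$$
and (3) follows by induction.

For optimality, let $G\ne1$ be adjoint with standard level, and assume $c_0>0$. The numbers $\alpha(y_v)$, $\alpha\in\Delta$, can be prescribed freely. They are real for $v\in S$, and they are integers, almost all zero, for $v\notin S$.

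Fix $\alpha\in\Delta$, $P\in S$, and a divisor $\sum n_vv$ in the class of $\omega_X(P)$. For small $\varepsilon>0$, put
$$\alpha(y_v)=\begin{cases}n_v+1-\varepsilon&\text{if }v\in S\smallsetminus\{P\},\\ n_v&\text{otherwise.}\end{cases}$$
Give the other simple roots large generic values at the places of $S$. Then $y$ lies in a panel, and
$$\mathcal L_\alpha(y)\cong\omega_X(P),\qquad\mathcal L_{-\alpha}(y)\cong\omega_X^{-1}\Big(-\sum_{v\in S}v\Big).$$
The first bundle is not $P$-full, because $h^0(\omega_X(P))-h^0(\omega_X)=d_P-1$. The second has degree $-c_0<0$, so it has no nonzero section. By Theorem C, $q(y)$ is not interior to $\mathcal C_T$.

Finally $\alpha(\deg y)\to c_0$ as $\varepsilon\to0$. So $q(\Omega_0(c))$ is not open for any $c<c_0$.

*Proof of D(3).* By the proof of A(4), the cusps correspond to $X_*(T)\otimes\mathrm{Pic}\,R$.

The components are found in the usual way. Let $\kappa_v:G(K_v)\to\pi_1(G)$ be the Kottwitz homomorphism. It kills $G(\mathcal O_v)$ and the root groups, and on $T(K_v)$ it is induced by the valuation. Since $G(K)$ is generated by $T(K)$ and the root groups, we obtain maps
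$$X_*(T)\otimes\mathrm{Pic}\,R\longrightarrow G(K)\backslash\Omega^S\longrightarrow\pi_1(G)\otimes\mathrm{Pic}\,R.$$
Their composite is the natural surjection.

The first map is surjective, by (R) and strong approximation for $N_0$. By strong approximation for $\mathrm{SL}_2$, it identifies $\xi$ with $\alpha^\vee(t)\xi$ for every coroot $\alpha^\vee$ and idèle $t$. These classes generate the kernel of the composite, so the second map is bijective. The cusps in each component thus form a coset of that kernel.

*Proof of D(4).* Here $M_0\cong\prod_{\alpha\in\Delta}\mathrm{Res}_{K_\alpha/K}\mathbb G_m$. By (L2) and (R), the group $M_0(\mathbb A)$ is transitive on $\Omega_0^S$.

At $v\notin S$, the stabilizer in $M_0(K_v)$ is compact and contains the parahoric subgroup of $M_0(K_v)$. For this induced torus, the parahoric subgroup is the maximal compact subgroup. Hence $M_0(K)\backslash\Omega_0^S\cong\prod_\alpha\mathrm{Pic}\,R_\alpha$. ∎

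For example, let $R'$ be the integral closure of $R$ in a separable quadratic extension of $K$. At special level, the corresponding quasi-split $\mathrm{SU}_{2m+1}$ has $|\mathrm{Pic}\,R'|^m$ cusps, and $\mathrm{SU}_{2m}$ has $|\mathrm{Pic}\,R'|^{m-1}|\mathrm{Pic}\,R|$. For $\mathrm{SU}_3$ this agrees with [ABLL]. So the count $|\mathrm{Pic}\,R|^{\text{rank}}$ suggested in [ABS] holds for split groups, but needs this modification for quasi-split ones.

## 7. Central covers and maximal orders

Let $G'\to G$ be a surjection of connected reductive groups with central kernel, both satisfying our standing assumption. The two groups have the same reduced buildings, and their Levi subgroups correspond. Choose levels with the same points $o_v$, such that $U'_v$ maps into $U_v$. We obtain a map $\varphi:\mathcal C'\to\mathcal C$.

**Corollary 5.**

1. We have $\varphi^{-1}(\mathcal C_M)=\mathcal C'_{M'}$. On the image of each flat $F'$, the map $\varphi$ is the projection $H_{F'}\backslash F\to H_F\backslash F$, where $F\cong F'$ is the corresponding flat of $\Omega$.
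2. If $G$ is quasi-split and $c$ is admissible for both groups, then $\varphi$ is a local homeomorphism on the cusps.
3. Let $G$ be split, and let $x$ be a point of a flat $F'$ of type $T'$ that lies in no closed branching panel. Then $\varphi$ is locally injective at the image of $x$ if and only if $x$ has the same stabilizer in $H_{F'}$ and in $H_F$.

*Proof.* The map $\Omega'\to\Omega$ preserves every component $x_v$. It therefore preserves minimal Levi subgroups, flats and degrees. So (1) follows from Theorem A.

In (2), $M_0$ is a torus and acts on each apartment $\mathcal B_v(M_0)$ by translations. A cusp and its image are quotients of the same open convex set by nested discrete groups of translations. These groups act freely.

In (3), Theorems A and C identify neighbourhoods in $\mathcal C'$ and $\mathcal C$ with the quotients of a small ball around $x$ by the two stabilizers. These are nested finite groups acting faithfully, so the induced map is injective exactly when they are equal. ∎

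We finish by translating the results to the setting of [ABS]: $G=\mathrm{PGL}_n$, $S=\{P\}$, standard level. A vertex of $\mathcal C$ is the class of an order $\mathcal End(E)$, where the vector bundle $E$ is determined up to tensoring with a line bundle.

Write $E=E_1\oplus\dots\oplus E_m$ with each $E_i$ indecomposable. The corresponding flat has dimension $m-1$, and its vertices are the orders of the bundles $\bigoplus E_i(a_iP)$, $a_i\in\mathbb Z$. By Theorem A, its image is a closed embedded copy of $H\backslash\mathbb R^{m-1}$, where
$$H=\{\sigma\in S_m:\ E_{\sigma(i)}\cong E_i\otimes\mathcal L(a_iP)\text{ for all }i,\text{ for some line bundle }\mathcal L\text{ and }a_i\in\mathbb Z\}.$$
The quotient apartments of [ABS] are the case $m=n$. The points of $\mathcal C$ on none of these images lie on flats that contain no vertex.

Now let $m=n$. By Theorem C, the quotient apartment meets the closure of its complement exactly along certain walls. They are the walls on which the constant line bundle $\mathcal L=E_i(a_iP)\otimes E_j(a_jP)^{-1}$ satisfies both
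$$h^0(\mathcal L)-h^0(\mathcal L(-P))<d_P\qquad\text{and}\qquad h^0(\mathcal L^{-1})-h^0(\mathcal L^{-1}(-P))<d_P.$$
On $\mathbb P^1$ these are the walls with $|\deg\mathcal L|\le d_P-2$. For $d_P=1$ there are none, which recovers Soulé's sector.
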